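\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\R^n}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\DD}{\mathcal{D}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[Higher-order limiting Sobolev embeddings]{Maximal noncompactness of higher-order limiting Sobolev embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the ball measure of noncompactness of the limiting Sobolev embeddings into spaces of Brezis--Wainger type, for every order $m$ smaller than the dimension $n$. The Sobolev space carries the Euclidean norm of the full $m$th gradient.

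For all $m$ and $n$, we prove that the embeddings into the optimal target and into the weak target are maximally noncompact, which gives their exact norms. The same holds for all the intermediate targets if $m\le\max\{2,n/2\}$, and for all but finitely many of the remaining pairs $(n,m)$.
\end{abstract}

\maketitle

\section{Introduction}

The ball measure of noncompactness $\beta(T)$ of a bounded operator $T\colon X\to Y$ is the infimum of those $\varrho>0$ for which finitely many balls of radius $\varrho$ cover the image of the unit ball $B_X$. One always has $\beta(T)\le\|T\|$, and $T$ is called \emph{maximally noncompact} in the case of equality. This is an isometric property, so estimates that lose a constant factor cannot establish it.

Nonlimiting Sobolev embeddings into Lebesgue, Lorentz and weak Lebesgue spaces were shown to be maximally noncompact in \cite{Hen}, \cite{Bou} and \cite{LMOP}, respectively. In the limiting case, the relevant embeddings go back to \cite{BW,Han} and read
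\begin{equation}\label{E:emb}
I\colon V_0^{m,p}(\Omega)\to L^{\infty,q,\alpha}(\Omega),\qquad p=\frac nm,\quad q\in[p,\infty],\quad \alpha=-1+\frac mn-\frac1q,
\end{equation}
where $1\le m<n$ and $\Omega\subseteq\rn$ has finite measure. The choice $q=p$ gives the optimal rearrangement-invariant target, and $q=\infty$ gives a Marcinkiewicz space. Lang, Mihula and Pick \cite{LMP} proved that \eqref{E:emb} is maximally noncompact when $m=1$, relying on \cite{MMMP} for $q=\infty$. They symmetrize an almost extremal function and then shrink its support by a map of the form $x\mapsto C|x|^{\kappa-1}x$, which preserves the ratio of the two norms. Neither step is available for $m\ge2$. Other aspects of the noncompactness of higher-order embeddings were studied in \cite{LM}.

For $m\ge2$ we therefore have to find both $\beta(I)$ and $\|I\|$. The sharp exponent in the related exponential inequality was found by Adams \cite{Ada} for the operator $\DD^m$, equal to $\Delta^{m/2}$ or $\nabla\Delta^{(m-1)/2}$ according to the parity of $m$, and by Shafrir and Spector \cite{SS} for the full gradient $\nabla^m$. These results determine only the leading behaviour of the rearrangement of a function near zero, whereas $\|I\|$ also depends on the lower-order terms. Sharp constants in related norm inequalities are known for $m=1$ (see \cite{San1} and the references therein) and, in some cases, for $\DD^m$ \cite{San2,Tar}. For the full gradient, Roychowdhury and Spector \cite{RS} note that they know of no work giving the optimal constant in the Hansson--Brezis--Wainger inequality.

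We will show in Theorem~\ref{T:main} that, for all $m$, $n$ and $q$ in \eqref{E:emb},
\begin{equation}\label{E:value}
\beta(I)=\frac{B_{p,q}}{n\,\omega_n^{m/n}\,c_{n,m}},\qquad c_{n,m}=|x|^m\bigl|\nabla^m\log|x|\bigr|,
\end{equation}
where $\omega_n$ is the volume of the unit ball and $B_{p,q}$ is the Hardy--Bliss constant. We will also show that $\|I\|$ has the same value for all $m$ and $n$ if $q=p$ or $q=\infty$, and for all $q$ if $m\le\max\{2,n/2\}$ or if $n$ exceeds an absolute constant. The equality $\|I\|=\beta(I)$ remains undecided only for $p<q<\infty$ and finitely many pairs with $3\le m<n<2m$.

The main task is the upper bound for $\|I\|$. For $n\ge2m$, we prove a sharp $L^2$ inequality between $\DD^mu$ and $\nabla^mu$ whose weight is a power of an arbitrary positive superharmonic function. We then adapt the weight to the level sets of $u$ by means of two obstacle problems. For $3\le m<n<2m$, we start from the representation formula of \cite{SS}, but we keep the direction of its tensor-valued kernel and exploit the resulting cancellation. The case $(n,m)=(3,2)$ is treated through the curvature of level surfaces.

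\section{Preliminaries}

Throughout, $\Omega\subseteq\rn$ is a nonempty open set of finite measure, the parameters are as in \eqref{E:emb}, and
\[
p'=\frac{n}{n-m},\qquad s_0=\log2,\qquad c=c_{n,m},\qquad K=\frac1{n\,\omega_n^{m/n}c}.
\]
The constant $c$ is computed in \cite{MSS}. For example, $c_{n,1}=1$ and $c_{n,2}=\sqrt n$.

We denote by $f^*$ the nonincreasing rearrangement of $f$, and we set
\[
f^\star(r)=f^*(\omega_nr^n),\qquad \widetilde f(s)=f^*(2|\Omega|e^{-s}).
\]
We also regard $f^\star$ as a radial function on $\rn$. The \emph{Lorentz--Zygmund space} $Y=L^{\infty,q,\alpha}(\Omega)$ carries the same quasinorm as in \cite{LMP}, namely
\[
\|f\|_Y=\Bigl\|t^{-1/q}\log\Bigl(\frac{2|\Omega|}t\Bigr)^{\alpha}f^*(t)\Bigr\|_{L^q(0,|\Omega|)}=\|s^\alpha\widetilde f(s)\|_{L^q(s_0,\infty)}.
\]
The space $X=V_0^{m,p}(\Omega)$ consists of the real functions whose extension by zero is $m$ times weakly differentiable and for which $\|u\|_X=\|\,|\nabla^mu|\,\|_p$ is finite. Here $|\nabla^mu|^2=\sum_{i_1,\dots,i_m}(\partial_{i_1}\cdots\partial_{i_m}u)^2$. By the Poincar\'e inequality, $X$ embeds in $W^{m,p}(\rn)$.

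Let $\CC$ be the union of the spaces $C_c^\infty(G)$ over all bounded open sets $G\subseteq\rn$ with $|G|\le|\Omega|$. Every $u\in X$ is a $W^{m,p}$-limit of functions from $\CC$. Indeed, a cutoff and Liu's theorem \cite{Liu} give $g\in C_c^m(\rn)$ for which $\|u-g\|_{W^{m,p}}$ and $|\{u\ne g\}|$ are arbitrarily small. This $g$ lies in the closure of $C_c^\infty(G)$ for $G=\{\sum_{i\le m}|\nabla^ig|>0\}$. Since $|G|=|\{g\neq0\}|$, a dilation close to the identity restores $|G|\le|\Omega|$. By Fatou's lemma, it thus suffices to bound weighted $L^q$ norms of $\widetilde u$ for $u\in\CC$.

The \emph{Hardy--Bliss inequality} \cite{Bli} states that
\begin{equation}\label{E:bliss}
\|s^\alpha v(s)\|_{L^q(0,\infty)}\le B_{p,q}\|v'\|_{L^p(0,\infty)}
\end{equation}
for locally absolutely continuous $v$ on $[0,\infty)$ with $v(0)=0$. The best constants are $B_{p,p}=p'$, $B_{p,\infty}=1$ and, for $p<q<\infty$,
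\[
B_{p,q}^q=\frac{p'}q\left(\frac{r\,\Gamma(q/r)}{\Gamma(1/r)\,\Gamma((q-1)/r)}\right)^r,\qquad r=\frac qp-1.
\]
We use the P\'olya--Szeg\H o inequality $\|\nabla f^\star\|\le\|\nabla f\|$, which holds in every rearrangement-invariant norm \cite[Lemma~4.1]{CP}. For $n\ge3$, let $\NN=(-\Delta)^{-1}$ be the Newtonian potential. Talenti's comparison theorem \cite{Tal}, applied on large balls, gives
\begin{equation}\label{E:talenti}
(\NN f)^\star\le\NN(f^\star)\quad\text{for } f\ge0.
\end{equation}

We finish with some facts on spherical harmonics (see \cite{AH}), needed only for $m\ge2$ and $n\ge4$. Spheres carry their normalized measure, except in Proposition~\ref{P:32}. We equip polynomials in $\xi\in\rn$ with the Fischer inner product, for which multiplication by $\xi_i$ is adjoint to $\partial_{\xi_i}$. The space $\HH_l$ of homogeneous harmonic polynomials of degree $l$ has dimension
\[
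d_l=\binom{n+l-2}{l}+\binom{n+l-3}{l-1}.
\]
For a smooth function $\phi$, define $D_l\phi(x)\in\HH_l$ by $\langle D_l\phi,h\rangle=h(\nabla)\phi$ for $h\in\HH_l$. Set $|\phi|_l=|D_l\phi|/\zeta_l$, where $\zeta_l$ is the norm of the functional $h\mapsto h(\theta)$ on $\HH_l$ for $|\theta|=1$. Then $|\phi|_0=|\phi|$ and $|\phi|_1=|\nabla\phi|$, and Plancherel's theorem gives
\begin{equation}\label{E:planch}
\int|\phi|_l^2=\int|\nabla^l\phi|^2\quad\text{for }\phi\in C_c^\infty(\rn).
\end{equation}

The space of symmetric $m$-tensors is the orthogonal sum of the inequivalent irreducible $O(n)$-modules $|\xi|^{m-l}\HH_l$, where $l=m,m-2,\dots$ and $l\geq0$. Sums over $l$ always run over these values. The corresponding decomposition of $\nabla^mu$ gives
\begin{equation}\label{E:decomp}
|\nabla^mu|^2=\sum_ld_l\mu_l\bigl|\Delta^{\frac{m-l}2}u\bigr|_l^2,\qquad \mu_l>0,\quad\frac{\mu_l}{\mu_{l+2}}=\frac{n+m+l}{m-l}.
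\end{equation}
The coefficients are identified by taking $u=e^{\theta\cdot x}$. This shows that $\mu_l$ is the Funk--Hecke eigenvalue of the kernel $(\theta\cdot\theta')^m$ on $\HH_l$, that is, $\mu_{m-2k}=m!\,\Gamma(\frac n2)/\bigl(2^mk!\,\Gamma(\frac n2+m-k)\bigr)$.

Finally, let $\eta_l=|x|^m\bigl|\Delta^{(m-l)/2}\log|x|\bigr|_l$. Then
\begin{equation}\label{E:eta}
c^2=\sum_ld_l\mu_l\eta_l^2,\qquad\frac{\eta_l}{\eta_{l+2}}=\frac{n-m+l}{m+l}.
\end{equation}
For the second formula, recall that $h(\nabla)\phi=h(x)(r^{-1}\partial_r)^l\phi$ for radial $\phi$ and $h\in\HH_l$. With $\psi=(r^{-1}\partial_r)^{l+1}\phi$, this yields $|\phi|_{l+2}=r^{l+1}|\psi'|$ and $|\Delta\phi|_l=r^l|r\psi'+(n+2l)\psi|$. For $\phi=\Delta^{(m-l-2)/2}\log|x|$, the function $\psi$ is a nonzero multiple of $r^{-m-l}$. We write $\eta=|x|^m\bigl|\DD^m\log|x|\bigr|$, which is $\eta_0$ or $\eta_1$.

\section{General estimates of the measure of noncompactness and the norm}

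We first show that $\beta(I)$ is governed by concentrating functions. The lower bound uses test functions of Moser type placed at a density point, and it covers finite and infinite $q$ at once.

\begin{proposition}\label{P:beta}
We have
\[
KB_{p,q}\le\beta(I)\le\lim_{S\to\infty}\sup_{u\in B_X}\|s^\alpha\widetilde u(s)\|_{L^q(S,\infty)}.
\]
\end{proposition}

\begin{proof}
Suppose that finitely many balls $g_k+\varrho B_Y$ cover $B_X$. Choose $M$ so that $F=\{x\in\Omega:\max_k|g_k(x)|\le M\}$ has positive measure. We may assume that $0\in F$ is a density point of $F$. Let $\varphi(s)=\int_0^s\varphi'$, where $0\le\varphi'\in C_c^\infty(0,\infty)$ and $\|\varphi'\|_p<K$. Set
\[
u_T(x)=T^{1/p'}\varphi\Bigl(\frac{s(x)}T\Bigr),\qquad s(x)=\log\frac{2|\Omega|}{\omega_n|x|^n}.
\]
For large $T$ we have $u_T\in C_c^\infty(\Omega)$ and
\[
\nabla^mu_T=-nT^{-1/p}\varphi'\Bigl(\frac{s(x)}T\Bigr)\nabla^m\log|x|+O\bigl(T^{-1-1/p}|x|^{-m}\bigr),
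\]
where the error vanishes unless $s(x)/T$ lies in the support of $\varphi'$. The map $x\mapsto s(x)$ sends $|x|^{-n}\dd x$ to $\omega_n\dd s$. Hence $\|u_T\|_X\to\|\varphi'\|_p/K<1$ as $T\to\infty$.

Fix $\sigma>0$. For large $T$, at least half of the ball $\{s(x)>\sigma T-\log4\}$ lies in $F$. Thus, for each $k$,
\[
(u_T-g_k)^*(2|\Omega|e^{-\sigma T})\ge T^{1/p'}\varphi\Bigl(\sigma-\frac{\log4}T\Bigr)-M.
\]
Since $\alpha+1/q=-1/p'$, the substitution $s=\sigma T$ and Fatou's lemma give $\liminf_{T\to\infty}\|u_T-g_k\|_Y\ge\|\sigma^\alpha\varphi(\sigma)\|_q$ for each $k$. Taking the supremum over $\varphi$, we obtain $\varrho\ge KB_{p,q}$.

For the upper bound, fix $S>2s_0$ and $\varepsilon>0$. Since $B_X$ is bounded in $L^1$, there is $M$ such that $\widetilde u(S)\le M$ for all $u\in B_X$. Let $u_M=\max\{-M,\min\{u,M\}\}$. By Rellich's theorem and $|\Omega|<\infty$, the set $\{u_M:u\in B_X\}$ contains a finite $\varepsilon$-net with respect to the $L^1$ norm. If $g$ belongs to the net and $\|u_M-g\|_1\le\varepsilon$, then
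\[
(u-g)^*(t)\le\bigl(u^*(t/2)-M\bigr)_++\min\{2M,2\varepsilon/t\}.
\]
Consequently,
\[
\|u-g\|_Y\le\Bigl(1-\frac{s_0}S\Bigr)^\alpha\|s^\alpha\widetilde u\|_{L^q(S,\infty)}+\bigl\|s^\alpha\min\{2M,\varepsilon e^s/|\Omega|\}\bigr\|_{L^q(s_0,\infty)}.
\]
It remains to let $\varepsilon\to0$ and then $S\to\infty$.
\end{proof}

Maximal noncompactness will therefore follow whenever we can prove
\begin{equation}\label{E:goal}
\|s^\alpha\widetilde u\|_{L^q(s_0,\infty)}\le KB_{p,q}\|\nabla^mu\|_p\quad\text{for every }u\in\CC.
\end{equation}
We will use two sufficient conditions, neither of which involves $q$.

\begin{proposition}\label{P:criteria}
A function $u\in\CC$ satisfies \eqref{E:goal} for every $q\in[p,\infty]$ if either
\begin{equation}\label{E:PS}
c\,\bigl\||x|^{1-m}\nabla u^\star\bigr\|_p\le\|\nabla^mu\|_p
\end{equation}
or, for all finite families of numbers $\nu_i>0$ and $s_i>s_0$,
\begin{equation}\label{E:dual}
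\sum_i\nu_i\widetilde u(s_i)\le K\|\nabla^mu\|_p\Bigl\|\sum_i\nu_i\chi_{(0,s_i)}\Bigr\|_{p'}.
\end{equation}
\end{proposition}

\begin{proof}
After a change of variables, \eqref{E:PS} reads $\|\widetilde u'\|_p\le K\|\nabla^mu\|_p$, and \eqref{E:bliss} applies.

Assume \eqref{E:dual}. Given a finite set $\Sigma\subseteq(s_0,\infty)$, let $v$ be the least nondecreasing concave function with $v(0)=0$ and $v\ge\widetilde u$ on $\Sigma$. It is piecewise linear and eventually constant, and its corners are points $s_i\in\Sigma$ at which $v=\widetilde u$. Writing $(v')^{p-1}=\sum_i\nu_i\chi_{(0,s_i)}$, we get
\[
\|v'\|_p^p=\sum_i\nu_i\widetilde u(s_i)\le K\|\nabla^mu\|_p\|v'\|_p^{p-1}.
\]
Now apply \eqref{E:bliss} to $v$ and let $\Sigma$ increase to a dense set.
\end{proof}

\section{Rearrangement estimates for $n\ge2m$}

In this section, $2\le m\le n/2$ and $\tau=n-2m$. The first inequality below says that the ratio of $\DD^mu$ to $\nabla^mu$, in any of a large family of weighted norms, never exceeds its pointwise value for the logarithm. The splitting of the gradient in its proof is that of Stein and Weiss \cite{SW}.

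\begin{proposition}\label{P:weighted}
Let $U$ be a positive bounded superharmonic function on $\rn$, and set $W=U^{\tau/(n-2)}$. Then
\begin{equation}\label{E:weighted}
\frac1{\eta^2}\int|\DD^mu|^2W\le\frac1{c^2}\int|\nabla^mu|^2W\quad\text{for every }u\in C_c^\infty(\rn).
\end{equation}
Furthermore, if $G$ is bounded and open, $Q\in H_0^1(G)$ and $\Delta Q\in L^2(G)$, then
\begin{equation}\label{E:weighted2}
\int_G\frac{|\nabla Q|^2}W\le\frac{n-m-1}{m-1}\int_G\frac{Q\,(-\Delta Q)}W.
\end{equation}
\end{proposition}

\begin{proof}
By mollification, we may assume that $U$ is smooth. Write $U=\rho^{2-n}$ and $b=\nabla\log\rho$. Then $\nabla W=-\tau Wb$ and $\dv(Ub)\ge0$. Testing the latter with $\rho^{2\gamma}|T|^2$, where $T$ is a compactly supported, possibly vector-valued, $H^1$ function, we obtain
\begin{equation}\label{E:hardy}
\int U\rho^{2\gamma}\bigl(\gamma|b|^2|T|^2+\langle b\otimes T,\nabla T\rangle\bigr)\le0.
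\end{equation}
The weight $U\rho^{2\gamma}$ equals $W$ for $\gamma=m-1$ and $1/W$ for $\gamma=n-m-1$.

By \eqref{E:decomp} and \eqref{E:eta}, inequality \eqref{E:weighted} follows if $\eta_l^{-2}\int|\Delta^{(m-l)/2}u|_l^2W$ is nondecreasing in $l$. Thus it suffices to prove that, for $0\ne\phi\in C_c^\infty(\rn)$ and $1\le j\le m-1$,
\begin{equation}\label{E:step}
\Bigl(\int|\Delta\phi|_{j-1}^2W\Bigr)^{1/2}\le\frac{m+j-1+\tau}{m+j-1}\Bigl(\int|\phi|_{j+1}^2W\Bigr)^{1/2}.
\end{equation}

We begin with some algebra. On harmonic polynomials, the adjoint of $a_i=\partial_{\xi_i}$ is given by
\begin{equation}\label{E:creation}
a_i^*h=\xi_ih-\frac{|\xi|^2a_ih}{n+2l-2},\qquad\text{and}\quad|a_i^*h|^2=|h|^2+\frac{n+2l-4}{n+2l-2}|a_ih|^2,
\end{equation}
for $h\in\HH_l$. The maps $F\mapsto(a_iF)_i$ on $\HH_{j+1}$ and $F\mapsto(a_i^*F)_i$ on $\HH_{j-1}$ multiply squared norms by $j+1$ and by $(n+2j-2)(n+j-3)/(n+2j-4)$, respectively. Their ranges $\mathcal E_+,\mathcal E_-\subseteq\rn\otimes\HH_j$ are orthogonal, because $\sum_ia_i^2=0$. Set
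\[
c_-=\frac j{n+2j-2},\qquad c_+=1-c_-.
\]
Let $h\in\HH_j$ be a unit vector, and put $\sigma=\frac{n+2j-4}{n+2j-2}|a_1h|^2$. The projections of $e_1\otimes h$ onto $\mathcal E_+$ and $\mathcal E_-$ have squared norms $(1+\sigma)/(j+1)$ and $\sigma/(n+j-3)$. Both expressions increase with $\sigma$, and they equal $c_+$ and $c_-$ at $\sigma=(n+j-3)c_-$. Since their sum is at most $1$, they are at most $c_+$ and $c_-$. By rotation invariance,
\begin{equation}\label{E:proj}
|\langle b\otimes h,Z\rangle|\le\sqrt{c_\pm}\,|b|\,|h|\,|Z|\quad\text{for }h\in\HH_j,\ Z\in\mathcal E_\pm.
\end{equation}

Now let $T=D_j\phi$. The first formula in \eqref{E:creation} shows that $\nabla T=Z_++Z_-$, where
\[
Z_+=(a_iD_{j+1}\phi)_i\in\mathcal E_+,\qquad Z_-=\frac{(a_i^*D_{j-1}\Delta\phi)_i}{n+2j-2}\in\mathcal E_-.
\]
Euler's identity gives $\dv Z_-=c_-\Delta T$, and so $\dv Z_+=c_+\Delta T$. Integrating by parts, we get
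\begin{equation}\label{E:parts}
\int W|Z_\pm|^2=\int W\langle\nabla T,Z_\pm\rangle=\tau\int W\langle b\otimes T,Z_\pm\rangle-c_\pm\int W\langle T,\Delta T\rangle.
\end{equation}
The functions $|Z_+|$ and $|Z_-|$ are constant multiples of $|\phi|_{j+1}$ and $|\Delta\phi|_{j-1}$. Comparing \eqref{E:parts} for $U\equiv1$ with \eqref{E:planch}, we find that $|Z_+|^2=c_+\zeta_j^2|\phi|_{j+1}^2$ and $|Z_-|^2=c_-\zeta_j^2|\Delta\phi|_{j-1}^2$. Define $x_\pm,t\ge0$ and $y_\pm$ by
\[
x_\pm^2=\frac1{c_\pm}\int W|Z_\pm|^2,\qquad y_\pm=\mp\frac1{c_\pm}\int W\langle b\otimes T,Z_\pm\rangle,\qquad t^2=\int W|b|^2|T|^2.
\]
Then \eqref{E:parts}, \eqref{E:proj} and \eqref{E:hardy} give, in this order,
\[
x_-^2-x_+^2=\tau(y_++y_-),\qquad|y_\pm|\le x_\pm t,\qquad c_-(y_++y_-)\le y_+-(m-1)t^2.
\]
Normalize $\phi$ so that $x_+=m+j-1$. Then \eqref{E:step} amounts to $x_-\le x_++\tau$. If $t\le1$, this follows from $x_-^2-x_+^2\le\tau(x_++x_-)$. If $t\ge1$, then $x_+\le2(m-1)$ implies
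\[
c_-(y_++y_-)\le x_+t-(m-1)t^2\le x_+-(m-1)=j.
\]
Hence $y_++y_-\le n+2j-2=2x_++\tau$, and again $x_-^2\le(x_++\tau)^2$.

To prove \eqref{E:weighted2}, set $x^2=\int|\nabla Q|^2/W$, $y=\int Q\,b\cdot\nabla Q/W$ and $t^2=\int|b|^2Q^2/W$. By \eqref{E:hardy}, $(n-m-1)t^2\le-y\le xt$, so that $-y\le x^2/(n-m-1)$. Therefore
\[
\int\frac{Q\,(-\Delta Q)}W=x^2+\tau y\ge\frac{m-1}{n-m-1}\,x^2.\qedhere
\]
\end{proof}

We next choose the weight. The proof compares two families of potentials. One of them vanishes on the boundary, and the other dominates it and supplies the superharmonic function.

\begin{proposition}\label{P:large}
If $2\le m\le n/2$, then every $u\in\CC$ satisfies \eqref{E:dual}.
\end{proposition}

\begin{proof}
Let $u\in C_c^\infty(G)$, where $G$ is bounded and open and $|G|\le|\Omega|=\omega_nR^n$. Define $r_i<R$ by $s_i=s_0+n\log(R/r_i)$, so that $\widetilde u(s_i)=u^\star(r_i)$. We may assume that all these values are positive. Put
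\[
N(r)=\sum_{r_i\le r}\nu_i,\qquad\nu=\sum_i\nu_i,\qquad J=n\int_0^RN(r)^{p'}\frac{\mathrm{d}r}r.
\]
The last norm in \eqref{E:dual} equals $(J+s_0\nu^{p'})^{1/p'}$. The sets $E_i=\{|u|\ge u^\star(r_i)\}$ satisfy $|E_i|\ge\omega_nr_i^n$. We write
\[
(F,H)=\frac1{n(n-2)\omega_n}\int\nabla F\cdot\nabla H,\qquad\Lambda(F)=\sum_i\nu_i\essinf_{E_i}F.
\]

\emph{Step 1: two obstacle problems.} On $H_0^1(G)$, the functional $\Lambda$ is superadditive, positively homogeneous, weakly upper semicontinuous, and bounded above by a multiple of the norm. So $\frac12(F,F)-\Lambda(F)$ has a minimizer $P_2\ge0$ in $H_0^1(G)$. Set $k_i=\essinf_{E_i}P_2$, and let $\Phi\colon[0,\infty)\to[0,\infty)$ be nondecreasing and Lipschitz with $\Phi(0)=0$. Comparing $P_2$ with $P_2+\varepsilon F$ and with $P_2-\varepsilon\Phi(P_2)$, we obtain
\begin{gather}
(P_2,F)\ge\Lambda(F)\ge0\quad\text{for }0\le F\in H_0^1(G),\label{E:var1}\\
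(P_2,\Phi(P_2))\le\sum_i\nu_i\Phi(k_i).\label{E:var2}
\end{gather}

Extend $P_2$ by zero, and let $V_2$ minimize $(F,F)$ among all $F\in\dot H^1(\rn)$ with $F\ge P_2$. Then $V_2$ is superharmonic, so $V_2=|x|^{2-n}*\mu$ for a nonzero measure $\mu\ge0$. Moreover, $(V_2,F)=0$ whenever $F\in\dot H^1(\rn)$ and $|F|\le C(V_2-P_2)$.

We claim that \eqref{E:var2} also holds with $V_2$ on the left-hand side. This is a form of the Lewy--Stampacchia inequality \cite{LS}. Let $\psi=\Phi(P_2)$ and $\psi_\varepsilon=(\psi-(V_2-P_2)/\varepsilon)_+$. Then $0\le\psi_\varepsilon\le\psi$, so $\psi_\varepsilon\in H_0^1(G)$, and $|\Phi(V_2)-\psi_\varepsilon|\le C_\varepsilon(V_2-P_2)$. Using \eqref{E:var1} with $F=\psi-\psi_\varepsilon$, we get
\[
(V_2,\Phi(V_2))=(V_2,\psi_\varepsilon)=(P_2,\psi_\varepsilon)+\varepsilon(\psi-\psi_\varepsilon,\psi_\varepsilon)\le(P_2,\psi)+\tfrac\varepsilon4(\psi,\psi).
\]
Letting $\varepsilon\to0$ proves the claim.

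\emph{Step 2: rearrangements.} Let $F$ be $P_2$ or $V_2$, let $0<r<r'$, and set $h=F^\star(r)-F^\star(r')$. Take $\Phi(t)=\min\{(t-F^\star(r'))_+,h\}$. If $\Phi(k_i)>0$, then $F>F^\star(r')$ a.e.\ on $E_i$, which forces $r_i\le r'$. The P\'olya--Szeg\H o inequality and the formula for the capacity of a spherical condenser now give
\[
\frac{h^2}{r^{2-n}-(r')^{2-n}}\le(\Phi(F),\Phi(F))=(F,\Phi(F))\le hN(r').
\]
We sum the resulting bounds for $h$ over fine partitions. Since $P_2^\star(R)=0$ and $V_2^\star(\infty)=0$, we arrive at
\begin{equation}\label{E:base}
\begin{aligned}
r^{n-2}P_2^\star(r)&\le(n-2)\int_1^\infty(N\chi_{(0,R)})(rt)\,t^{1-n}\dd t,\\
V_2^\star(r)&\le\sum_i\nu_i\max\{r,r_i\}^{2-n}.
\end{aligned}
\end{equation}

\emph{Step 3: higher potentials.} For even indices not exceeding $m+1$, set $V_j=|x|^{j-n}*\mu$, and let $P_{j+2}\in H_0^1(G)$ solve $-\Delta P_{j+2}=\gamma_jP_j$, where $\gamma_j=j(n-2-j)$. Since $\gamma_j\NN(|x|^{j-n})=|x|^{j+2-n}$, we have $V_{j+2}=\gamma_j\NN V_j$. By the maximum principle, $0\le P_{j+2}\le\gamma_j\NN P_j$. Thus $P_j\le V_j$.

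By positivity and homogeneity, $\gamma_j\NN$ maps a radial function $r^{j-n}f(r)$ to $r^{j+2-n}\int f(rt)\dd\pi_j(t)$, where $\pi_j$ is a probability measure on $(0,\infty)$. Such averages do not increase the $L^{p'}(\mathrm{d}r/r)$ norm. Hence \eqref{E:base} and \eqref{E:talenti} yield
\begin{equation}\label{E:Pj}
n\int_0^\infty\bigl(r^{n-j}P_j^\star(r)\bigr)^{p'}\frac{\mathrm{d}r}r\le J.
\end{equation}
Let $\sigma_i$ be the normalized measure on $\{|x|=r_i\}$. The bound for $V_2^\star$ in \eqref{E:base} equals $|x|^{2-n}*\sum_i\nu_i\sigma_i$, so \eqref{E:talenti} gives $V_j^\star\le|x|^{j-n}*\sum_i\nu_i\sigma_i$. The value of $|x|^{j-n}*\sigma_i$ at radius $r$ is symmetric in $r$ and $r_i$. By superharmonicity, it is therefore at most $\max\{r,r_i\}^{j-n}$. Consequently, $r^{n-j}V_j^\star(r)\le(n-j)\int_1^\infty N(rt)t^{j-n-1}\dd t$, and Jensen's inequality gives
\begin{equation}\label{E:Vj}
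n\int_0^R\bigl(r^{n-j}V_j^\star(r)\bigr)^{p'}\frac{\mathrm{d}r}r\le J+\frac n{n-j}\,\nu^{p'}.
\end{equation}

\emph{Step 4: the weight.} For even $m$, set $P=Z=P_m$ and $V=V_m$. For odd $m$, set
\[
P=\sqrt{P_{m-1}P_{m+1}},\qquad V=\sqrt{V_{m-1}V_{m+1}},\qquad Z=\frac{|\nabla P_{m+1}|}{n-m-1}.
\]
In both cases $P\le V$, and \eqref{E:Pj} and \eqref{E:Vj} imply
\begin{equation}\label{E:PV}
\int_GP^{p'}\le\omega_nJ,\qquad\int_GV^{p'}\le\omega_n\Bigl(J+\frac98p'\nu^{p'}\Bigr).
\end{equation}
For odd $m$ we have used the Hardy--Littlewood and the arithmetic--geometric mean inequalities. We have also used that the average of $n/(n-m\pm1)$ is at most $\frac98p'$, because $n-m\ge3$.

Each function $V_j^{(n-2)/(n-j)}$ is superharmonic. Indeed, its value at $x$ is the $L^{(n-j)/(n-2)}(\mu)$ quasinorm of $|x-\cdot|^{2-n}$, and the exponent lies in $(0,1]$. So the reverse Minkowski inequality gives the super-mean-value property. Weighted geometric means preserve superharmonicity, and hence $U=V^{(n-2)/(n-m)}$ is superharmonic. It is positive, and it is bounded by Step~3. Thus Proposition~\ref{P:weighted} applies with $W=V^{2-p'}$. Using \eqref{E:weighted2} for odd $m$, and then $P\le V$ and $p'\le2$, we get
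\begin{equation}\label{E:Z}
\int_G\frac{Z^2}W\le\int_G\frac{P^2}W\le\int_GP^{p'}.
\end{equation}

\emph{Step 5: conclusion.} Kato's inequality gives $\int\nabla P_j\cdot\nabla|\phi|\le\int P_j|\Delta\phi|$ for $\phi\in C_c^\infty(G)$. Together with \eqref{E:var1} for $F=|u|$, it shows that
\begin{gather*}
n(n-2)\omega_n\sum_i\nu_iu^\star(r_i)\le\int P_2|\Delta u|,\\
\gamma_j\int P_j|\phi|=\int\nabla P_{j+2}\cdot\nabla|\phi|\le\int P_{j+2}|\Delta\phi|.
\end{gather*}
We iterate the second line with $\phi=\Delta^{j/2}u$. For odd $m$, we stop at its middle term when $j=m-1$. Since $\Delta\log|x|=(n-2)|x|^{-2}$ and $-\Delta|x|^{-j}=\gamma_j|x|^{-j-2}$, the constants combine to give
\[
n\omega_n\sum_i\nu_iu^\star(r_i)\le\frac1\eta\int_GZ\,|\DD^mu|.
\]
By the Cauchy--Schwarz inequality, \eqref{E:weighted}, \eqref{E:Z} and H\"older's inequality, the right-hand side is at most
\[
\frac1c\|\nabla^mu\|_p\Bigl(\int_GV^{p'}\Bigr)^{\frac1{p'}-\frac12}\Bigl(\int_GP^{p'}\Bigr)^{\frac12}.
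\]
Now \eqref{E:PV} and the weighted arithmetic--geometric mean inequality yield
\[
\sum_i\nu_iu^\star(r_i)\le K\|\nabla^mu\|_p\Bigl(J+\frac98p'\Bigl(1-\frac{p'}2\Bigr)\nu^{p'}\Bigr)^{1/p'}.
\]
The coefficient of $\nu^{p'}$ is at most $9/16<\log2=s_0$, and \eqref{E:dual} follows.
\end{proof}

\section{Rearrangement estimates for $n<2m$}

Now $1<p<2$. The only pair with $m=2$ is $(n,m)=(3,2)$, and for it we prove an inequality of P\'olya--Szeg\H o type.

\begin{proposition}\label{P:32}
If $(n,m)=(3,2)$, then every $u\in\CC$ satisfies \eqref{E:PS}.
\end{proposition}

\begin{proof}
Set $g=|\nabla u|$ and $J=\||x|^{-1}\nabla u^\star\|_{3/2}$. Let $\mathrm{II}$ be the second fundamental form of the level surfaces of $u$ where $g\ne0$, and zero elsewhere. Then $|\nabla^2u|^2\ge|\nabla g|^2+g^2|\mathrm{II}|^2$ a.e., and the reverse Minkowski inequality in $L^{3/4}$ gives
\[
\|\nabla^2u\|_{3/2}^2\ge\|\nabla g\|_{3/2}^2+\|g\,\mathrm{II}\|_{3/2}^2.
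\]
Since $c^2=3$, it suffices to bound the two norms on the right from below by $J$ and $\sqrt2J$. The P\'olya--Szeg\H o and Hardy inequalities give $\|\nabla g\|_{3/2}\ge\||x|^{-1}g^\star\|_{3/2}$. The latter is at least $J$, by the P\'olya--Szeg\H o inequality in $L^{3,3/2}$ and the Hardy--Littlewood inequality.

For the second norm we use a classical slicing argument of integral geometry. Let $\Sigma$ be a closed connected smooth surface and $\theta$ a unit vector. Almost every plane orthogonal to $\theta$ that meets $\Sigma$ cuts it in closed curves of total absolute curvature at least $2\pi$. By Meusnier's theorem and the coarea formula, $\int_\Sigma|\mathrm{II}(e_\theta,e_\theta)|$ is thus at least $2\pi$ times the width of $\Sigma$ in the direction $\theta$, where $e_\theta$ is a unit tangent vector orthogonal to $\theta$. The average of the integrand over $\theta$ is at most $|\mathrm{II}|/\sqrt2$. By Urysohn's inequality, the mean width is at least $2\rho_\Sigma$, where $\omega_3\rho_\Sigma^3$ is the enclosed volume. Hence $\int_\Sigma|\mathrm{II}|\ge4\sqrt2\,\pi\rho_\Sigma$.

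Define $\rho(t)$ by $|\{|u|>t\}|=\omega_3\rho(t)^3$. Summing over the components of a regular level set, we have, for a.e.\ $t\in(0,\max|u|)$,
\[
\int_{\{|u|=t\}}|\mathrm{II}|\ge4\sqrt2\,\pi\rho(t),\qquad\text{while}\quad\int_{\{|u|=t\}}\frac1g\le4\pi\rho(t)^2|\rho'(t)|.
\]
The coarea formula and H\"older's inequality on each level set now give
\[
\int(g|\mathrm{II}|)^{3/2}\ge2^{3/4}\cdot4\pi\int_0^{\max|u|}\Bigl(\frac{\rho}{|\rho'|}\Bigr)^{1/2}\dd t=(\sqrt2J)^{3/2}.\qedhere
\]
\end{proof}

In the rest of this section, $3\le m<n<2m$. For $\theta\in S^{n-1}$, let $A(\theta)$ be the value of $-c^{-1}\nabla^m\log|x|$ at $x=\theta$. This is a unit tensor. Set $\mathcal K(y)=|y|^{m-n}A(y/|y|)$. Shafrir and Spector \cite[Theorem~3.1]{SS} proved that
\begin{equation}\label{E:rep}
u(x)=\frac1{n\omega_nc}\int\mathcal K(y-x)\cdot\nabla^mu(y)\dd y\quad\text{for }u\in C_c^\infty(\rn).
\end{equation}
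We measure the cancellation in this kernel by
\[
\kappa=p\,\sup_{|E|=1}\|A\cdot E\|_{L^{p'}(S^{n-1})},
\]
where $E$ runs over symmetric $m$-tensors.

\begin{proposition}\label{P:kappa}
We have $\kappa\le e^{-0.45}$ and $\kappa\le Cn^{-1/12}$, with an absolute constant $C$.
\end{proposition}

\begin{proof}
By Schur's lemma and \eqref{E:decomp}, the quadratic form $E\mapsto\int(A\cdot E)^2$ has the eigenvalues $\lambda_l=\mu_l\eta_l^2/c^2$, with multiplicities $d_l$. By \eqref{E:decomp} and \eqref{E:eta},
\begin{equation}\label{E:lambda}
\sum_ld_l\lambda_l=1,\qquad\frac{\lambda_l}{\lambda_{l+2}}=\varphi(l):=\Bigl(\frac{n-m+l}{m+l}\Bigr)^2\frac{n+m+l}{m-l}.
\end{equation}
Let $\lambda=\max_l\lambda_l$. Since $p'>2$ and $|A\cdot E|\le1$, we have $\kappa^{p'}\le p^{p'}\lambda$. So the first estimate follows from
\begin{equation}\label{E:Theta}
1/\lambda\ge\Theta(p'):=p^{p'}e^{0.45p'}.
\end{equation}
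The function $\Theta$ increases on $[2,\infty)$, because its logarithmic derivative is $\log p+1.45-p$. We have $\Theta(5/2)<11.1$, $\Theta(4)<19.2$, $\Theta(6)<45$, and $\Theta(p')\le3.17e^{0.45p'}$ for $p'\ge4$. For $n\le6$, formula \eqref{E:lambda} gives the following values, which verify \eqref{E:Theta}.
\[
\begin{array}{c|ccccc}
(n,m)&(4,3)&(5,3)&(5,4)&(6,4)&(6,5)\\\hline
p'&4&5/2&5&3&6\\
1/\lambda&20&455/27&3465/64&60&164
\end{array}
\]
Let $n\ge7$, so that $m\ge4$. We distinguish three cases.

Suppose that $p'\le4$. We have $d_1\ge7$, $d_2\ge27$, $d_3\ge77$ and $d_4\ge182$. Also $\varphi(0)\le3$, $\varphi(1)\le4$ and $\varphi(2)\le6.5$. Hence $1/\lambda_l\ge d_l\ge27$ for $l\ge2$, while $1/\lambda_1\ge7+77/4$ and $1/\lambda_0\ge1+27/3+182/19.5$. All these numbers exceed $19.2$.

Suppose that $p'>4$ and $n\ge m+2$. Then $n<4m/3$, so $\varphi(l)\le1$ for $l\le m/3$. Thus $\lambda=\lambda_l$ for some $l$ with $2\le m/3<l\le n-2$. Since $p'\le1+m/2\le1+3l/2$, we get
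\[
\frac1\lambda\ge d_l\ge\prod_{i=1}^l\frac{n-2+i}i\ge21\cdot2^{l-2}>5\cdot2^l\ge\Theta(p').
\]

Finally, suppose that $n=m+1$. Then $\varphi(m-2k)\le(3m-1)/(8k)$ for $k\ge1$, whence $\lambda\le e^{(3m-1)/8}\lambda_m\le e^{(3m-1)/8}/d_m$. Now \eqref{E:Theta} follows from
\[
d_m=\frac{3m-1}m\binom{2m-2}{m-1}\ge714\cdot3^{m-6}\ge3.17\,e^{0.45(m+1)+(3m-1)/8},\qquad m\ge6.
\]

For the second estimate, we may assume that $n$ is large. By the addition theorem,
\[
A(\theta)\cdot A(\theta')=\sum_ld_l\lambda_lG_l(\theta\cdot\theta'),\qquad G_l(t)=\int_{S^{n-2}}\bigl(t+\mathrm{i}\sqrt{1-t^2}\,z_1\bigr)^l\dd z.
\]
We have $|G_l|\le1$. Splitting the integral at $z_1^2=1/2$ also gives $|G_l(t)|\le e^{-l(1-t^2)/4}+2/(n-1)$. For $l\le n^{3/4}$, we have $\varphi(l)\le4$ and $d_l/d_{l+2}\le((l+2)/(n-2))^2$. Hence $d_l\lambda_l\le Cn^{-1/2}d_{l+2}\lambda_{l+2}$, and these indices carry total weight at most $Cn^{-1/2}$. Therefore
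\[
|A(\theta)\cdot A(\theta')|\le Cn^{-1/2}\quad\text{if }1-(\theta\cdot\theta')^2\ge n^{-2/3}.
\]
The set where $1-(\theta\cdot\theta')^2<\delta^2$ has measure at most $\delta^{n-1}$. So, for $|E|=1$,
\[
\Bigl(\int(A\cdot E)^{2n}\Bigr)^2\le\Bigl|\int A^{\otimes2n}\Bigr|^2=\iint\bigl(A(\theta)\cdot A(\theta')\bigr)^{2n}\le C^{2n}n^{-n}+n^{-(n-1)/3}.
\]
Since $p'\le2n$ and $p<2$, taking the $4n$th root completes the proof.
\end{proof}

We can now prove a variant of O'Neil's inequality \cite{ONe} that retains the cancellation.

\begin{proposition}\label{P:oneil}
Let $L\ge s_0$ satisfy $\kappa\le e^{(s_0-L)/p'}$. For every $u\in\CC$, there is a bounded nondecreasing $C^1$ function $v$ such that $\widetilde u\le v$ on $(s_0,\infty)$, $v(s)=v(L)e^{(s-L)/p'}$ for $s\le L$, and
\begin{equation}\label{E:energy}
\int_L^\infty v'(s)^p\dd s+(p')^{1-p}v(L)^p\le K^p\|\nabla^mu\|_p^p.
\end{equation}
Moreover,
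\begin{equation}\label{E:pointwise}
v(s)\le K\|\nabla^mu\|_p\,(e^{s_0-L}+s-s_0)^{1/p'}\quad\text{for }s\ge s_0.
\end{equation}
\end{proposition}

\begin{proof}
Let $F$ be a set of measure $t$ on which $|u|\ge u^*(t)$, and put
\[
Z(y)=\frac1t\int_F\operatorname{sgn}u(x)\,\mathcal K(y-x)\dd x.
\]
By \eqref{E:rep}, $n\omega_nc\,u^*(t)\le\int|Z|\,|\nabla^mu|$. For a unit tensor $E$, homogeneity gives $(\mathcal K\cdot E)^*(\rho)=\|A\cdot E\|_{p'}(\omega_n/\rho)^{1/p'}$. Hence $|Z|\le\kappa(\omega_n/t)^{1/p'}$ by the Hardy--Littlewood inequality. On the other hand, Jensen's inequality gives $|Z|\le(|x|^{2-n}*t^{-1}\chi_F)^{(n-m)/(n-2)}$. By \eqref{E:talenti} and Newton's theorem, it follows that $|Z|^\star(r)\le r^{m-n}$. Altogether,
\[
u^*(t)\le K\int_0^{|\Omega|}\min\{\kappa t^{-1/p'},\rho^{-1/p'}\}\,|\nabla^mu|^*(\rho)\dd\rho.
\]
Substitute $\rho=|\Omega|e^{L-\sigma}$ and set $g(\sigma)=K\rho^{1/p}|\nabla^mu|^*(\rho)$. Then $\|g\|_{L^p(L,\infty)}=K\|\nabla^mu\|_p$ and
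\[
\widetilde u(s)\le v(s):=\int_L^\infty\min\{1,e^{(s-\sigma)/p'}\}\,g(\sigma)\dd\sigma.
\]
The function $g$ decays exponentially, so $v$ is bounded and $v'(\infty)=0$. On $(L,\infty)$ we have $g=v'-p'v''$, and convexity gives $g^p\ge(v')^p-p'((v')^p)'$. Integrating and using $v'(L)=v(L)/p'$, we get \eqref{E:energy}. Finally, $s\mapsto\int_L^\infty\min\{1,e^{s-\sigma}\}\dd\sigma$ is $1$-Lipschitz and equals $e^{s_0-L}$ at $s_0$. Hence \eqref{E:pointwise} follows from H\"older's inequality.
\end{proof}

\section{Maximal noncompactness of the higher-order embeddings}

\begin{theorem}\label{T:main}
There is an absolute constant $n_0$ with the following property. Let $\Omega\subseteq\rn$ be a nonempty open set of finite measure. Let $1\le m<n$, $p=n/m$, $q\in[p,\infty]$ and $\alpha=-1+\frac mn-\frac1q$. Then the embedding $I\colon V_0^{m,p}(\Omega)\to L^{\infty,q,\alpha}(\Omega)$ satisfies
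\[
\beta(I)=\frac{B_{p,q}}{n\,\omega_n^{m/n}\,c_{n,m}}.
\]
Moreover, $I$ is maximally noncompact, so that this number is also its norm, in each of the following cases:
\begin{enumerate}[\upshape(i)]
\item $q=p$ or $q=\infty$;
\item $m\le\max\{2,n/2\}$;
\item $n\ge n_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{P:beta}, $KB_{p,q}\le\beta(I)\le\|I\|$. So both assertions hold whenever \eqref{E:goal} does. In case (ii), \eqref{E:goal} follows from Proposition~\ref{P:criteria}. Its hypothesis is supplied by the P\'olya--Szeg\H o inequality for $m=1$, by Proposition~\ref{P:large} for $2\le m\le n/2$, and by Proposition~\ref{P:32} for $(n,m)=(3,2)$.

From now on, let $3\le m<n<2m$. Let $u\in\CC$ satisfy $K\|\nabla^mu\|_p=1$, and let $v$ be the function from Proposition~\ref{P:oneil}. Except in the last step, we take $L=s_0+0.45p'$, as Proposition~\ref{P:kappa} allows.

\emph{The value of $\beta(I)$.} Extend $v|_{[L,\infty)}$ linearly to $[L-p',L]$ so that it vanishes at $L-p'$. By \eqref{E:energy}, the derivative of this function has $L^p$ norm at most $1$. Hence \eqref{E:bliss} gives $\|(s-L+p')^\alpha\widetilde u\|_{L^q(L,\infty)}\le B_{p,q}$. Since $(s-L+p')/s\to1$ as $s\to\infty$, Proposition~\ref{P:beta} yields $\beta(I)=KB_{p,q}$.

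\emph{The case $q=\infty$.} We have $e^{s_0-L}\le e^{-0.9}<s_0$. Thus \eqref{E:pointwise} gives $\widetilde u(s)\le s^{1/p'}$, which is \eqref{E:goal}.

\emph{The case $q=p$.} By Young's inequality,
\[
(v')^p\ge(v^p)'(p's)^{1-p}-(p-1)\Bigl(\frac v{p's}\Bigr)^p.
\]
Integrating by parts over $(L,\infty)$ and adding the integral over $(s_0,L)$, we obtain
\[
\int_{s_0}^\infty\Bigl(\frac v{p's}\Bigr)^p\dd s\le\int_L^\infty(v')^p\dd s+(p')^{1-p}v(L)^p\Bigl(L^{1-p}+\frac1{p'}\int_{s_0}^L\frac{h(s)}{s^p}\dd s\Bigr),
\]
where $h(s)=e^{(p-1)(s-L)}$. In view of \eqref{E:energy}, it suffices to show that the last bracket is at most $1$. Equivalently, we need
\begin{equation}\label{E:last}
\int_{s_0}^1\frac{h(s)}{s^p}\dd s\le\int_1^L\frac{p-h(s)}{s^p}\dd s.
\end{equation}
We have $(p-1)(L-1)=0.45p-(p-1)(1-s_0)\ge0.45$, and so $h(1)\le0.638$. As $p<2$, the left-hand side of \eqref{E:last} is at most $0.638(1/s_0-1)<0.283$. By the convexity of $h$, the right-hand side is at least
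\[
\int_1^L\Bigl(p-1+0.362\,\frac{L-s}{L-1}\Bigr)\frac{\mathrm{d}s}{s^2}\ge\frac{0.45}L+0.362\Bigl(1-\frac1{\sqrt L}\Bigr)\ge0.362-\frac{0.362^2}{1.8}>0.289.
\]
Here we used $\log L\le(L-1)/\sqrt L$. This proves \eqref{E:last}, and hence \eqref{E:goal}.

\emph{The case of large $n$.} Take $L=s_0+p'\log(1/\kappa)$. On $[0,L]$, replace $v$ by the broken line through $(0,0)$, $(s_0,\kappa v(L))$ and $(L,v(L))$. Since $v$ is convex on $[s_0,L]$, the new function still dominates $\widetilde u$ on $(s_0,\infty)$. The integral of the $p$th power of its derivative over $(0,L)$ equals
\[
v(L)^p\bigl(\kappa^ps_0^{1-p}+(1-\kappa)^p(L-s_0)^{1-p}\bigr)\le(p')^{1-p}v(L)^pM(p-1),
\]
where
\[
M(\gamma)=\kappa\Bigl(\frac{p'}{s_0}\Bigr)^\gamma+(1-\kappa)\Bigl(\log\frac1\kappa\Bigr)^{-\gamma}.
\]
By \eqref{E:energy} and \eqref{E:bliss}, inequality \eqref{E:goal} holds for all $q$ once $M(p-1)\le1$. By Jensen's inequality, it is enough that $M(\gamma)\le1$ for $\gamma=\max\{p-1,1/13\}$. Either $p'\le14$ and $\gamma<1$, or $\gamma=1/13$. As $p'\le n$, in both cases $(p'/s_0)^\gamma\le Cn^{1/13}$. Since $\kappa\le Cn^{-1/12}$, we conclude that $M(\gamma)\to0$ as $n\to\infty$, uniformly in $m$.
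\end{proof}

\begin{remarks}\ 
\begin{enumerate}[1.]
\item Maximal noncompactness is neither proved nor disproved here when $p<q<\infty$, $3\le m<n<2m$ and $n<n_0$. The first such pair is $(n,m)=(4,3)$. We have not tried to optimize $n_0$, and the value provided by the proof is very large.

\item The theorem remains true if the number $2$ in the target quasinorm is replaced by any $a\ge2$. The quasinorm only decreases, and the proof of the lower bound in Proposition~\ref{P:beta} is unchanged. For $a=e$ and $q=p$, this gives the optimal constant $p'K$ in the Hansson--Brezis--Wainger inequality as normalized in \cite{RS}, for gradients in $L^{n/m}$ and all $m<n$.

\item If $a\ge e^{p'}$, the embedding is maximally noncompact for every $q$ in the remaining cases too. Indeed, Proposition~\ref{P:oneil} holds with $L=s_0=\log a\ge p'$, and we may replace $v$ by a linear function on $[0,L]$. Consequently, a single absolute constant $a$ makes \eqref{E:emb} maximally noncompact for all $m$, $n$ and $q$.
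\end{enumerate}
\end{remarks}

\end{document}
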